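# Line bundles on moduli of rank two sheaves over a surface: an algebraic argument

Claude

*Autonomous unpublished manuscript*

This note gives a short algebraic proof of Jun Li's description of the Picard group of $\mathfrak M_H(I,d)$, the moduli space of $H$-stable rank two sheaves with determinant $I$ and $c_2=d\gg0$ on a smooth complex projective surface $X$. The group was first computed for special surfaces, such as the plane [St], ruled surfaces [Yo] and K3 surfaces [GH]. For arbitrary $X$, Li [Li1] built line bundles on the moduli space from line bundles on $X\times X$, and showed that they account for everything up to finite index. His decisive input is the computation of the first two Betti numbers in [Li2]. That computation rests on stratified Morse theory, a study of singularities, and a gauge-theoretic theorem of Taubes [Ta].

We use none of these. The Hodge index theorem shows that line bundles are detected on sheaves that are not locally free. By induction, they are detected on sheaves obtained from one fixed moduli space by modification at many points. Such sheaves are Serre extensions, so the question passes to a Hilbert scheme of points, where it is easy. The only substantial facts about the moduli space that we quote are its construction, its irreducibility and the standard dimension estimates.

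Several ideas are borrowed. The classes built from $X\times X$ and the two-point test family are variants of those in [Li1]. The induction through the boundary, and the use of sheaves that are unstable on a fixed curve, follow [Li2]. The Quot scheme of elementary modifications is O'Grady's [OG1, §1]. Adding many points to a Serre extension is the device by which Gieseker and Li proved irreducibility [GL], [OG2, §1]. Our contribution is to combine these with Lemma 3.1, so that no topology of the moduli space is needed.

Let $\sigma$ be the involution exchanging the factors of $X\times X$.

**Main theorem.** *For every polarized surface $(X,H)$ and every $I\in\operatorname{Pic}(X)$ there is an $N$ such that, for $d\ge N$, the homomorphism*
$$\Phi:\operatorname{Pic}(X\times X)^\sigma\oplus\mathbb Z\longrightarrow\operatorname{Pic}(\mathfrak M_H(I,d))$$
*defined in (1.3) has finite kernel and finite cokernel.*

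Tensoring with $\mathbb Z[\frac1{12}]$ gives the main theorem of [Li1], without the hypothesis made there that $H^2(X,\mathbb Z)$ is torsion free. (In [Li1] only the target is tensored. The source must be tensored too, since its image in a quotient $\mathbb Z[\frac1{12}]$ of the target is finitely generated.) Corollary 3.6 recovers Li's versions for varying $H$ and for the compactification.

## 1. Line bundles on the moduli space

We write line bundles additively and put $\operatorname{Pic}_{\mathbb Q}=\operatorname{Pic}\otimes\mathbb Q$. We may take $H$ very ample. The canonical class of $X$ is $K$. An open subset is *big* if its complement has codimension at least two. The letters $E$ and $F$ denote torsion-free rank two sheaves with determinant $I$. We abbreviate $\mathfrak M_H(I,d)$ to $\mathfrak M_d$, and write $\overline{\mathfrak M}_d$ for the projective moduli space of semistable sheaves. Finally,
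$$\Pi=\operatorname{Pic}(X\times X)^\sigma\oplus\mathbb Z,\qquad e(d)=4d-I^2-3\chi(\mathcal O_X).$$

**Definition 1.1.** For an integer $a\ge0$, we call $E$ *$a$-good* if

1. $(2A-I)\cdot H<-aH^2$ for every invertible subsheaf $A\subset E^{\vee\vee}$, and
2. $H^0(\mathcal End_0(E^{\vee\vee})(K+aH))=0$.

*Good* means $0$-good.

Both conditions depend only on $E^{\vee\vee}$, and both are open in flat families. For the first, the usual proof of openness of stability applies. The second is Serre dual to $H^2(\operatorname{Sym}^2E\,(-I-aH))=0$.

A good sheaf is $\mu$-stable and unobstructed. So the good sheaves form a smooth open subset $U_d\subset\mathfrak M_d$ of pure dimension $e(d)$. Let $\partial U_d$ be the closed subset of those that are not locally free.

We quote three facts.

* **(a)** For large $d$, the space $\overline{\mathfrak M}_d$ is nonempty and irreducible [GL], [OG1, Theorem D].
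* **(b)** For a fixed line bundle $L$, the stable bundles with $H^0(\mathcal End_0E\otimes L)\ne0$ form a set of dimension at most $\frac{23}6d+O(\sqrt d)$ [OG1, Theorem B].
* **(c)** The subsheaves of colength $j$ in a rank two bundle form a set of dimension $3j$ [HL, Theorem 6.A.1].

By (c),
$$\dim\{E\in U_d:\operatorname{length}(E^{\vee\vee}/E)=j\}\le e(d-j)+3j=e(d)-j.\tag{1.1}$$

**Lemma 1.2.** *Fix $a$. The semistable sheaves with $c_2=d$ that are not $a$-good depend on at most $\frac{23}6d+O(\sqrt d)$ parameters. For large $d$, the space $\mathfrak M_d$ is locally factorial and $\operatorname{Pic}(\mathfrak M_d)=\operatorname{Pic}(U_d)$.*

*Proof.* Consider bundles given by extensions $0\to A\to E\to\mathcal I_Z(I-A)\to0$, and put $\xi=2A-I$. Suppose that $|\xi\cdot H'|$ is at most a fixed constant, for some $H'$ in a fixed compact subset of the ample cone. Then $h^0(\xi)$ and $h^0(K-\xi)$ are bounded.

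The length of $Z$ is $l=d+(\xi^2-I^2)/4$. By Riemann–Roch, the extension group has dimension at most $l-\xi(\xi-K)/2+O(1)$. So the number of parameters is at most
$$3l-\tfrac12\xi(\xi-K)+O(1)=3d+\tfrac14(\xi+K)^2+O(1)\le3d+O(1),$$
by the Hodge index theorem. This covers the $\mu$-semistable bundles that violate condition 1. Fact (b) covers the remaining bundles that violate condition 2. Fact (c) extends the estimate to torsion-free sheaves.

Deformation theory presents $\mathfrak M_d$ locally as the zero scheme of $r$ equations in a smooth space of dimension $e(d)+r$, for some $r$. For large $d$ it is therefore a local complete intersection, and the complement of $U_d$ has codimension at least four. Such a scheme is locally factorial [SGA2, XI.3.14]. ∎

From now on $d$ is large. A universal sheaf $\mathcal E$ on $U_d\times X$ may exist only étale locally, but objects on which scalars act trivially descend. We need two of them.

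* The perfect complex $R\mathcal Hom(\mathcal E,\mathcal E)$. Let $\Delta\in A^2(U_d\times X)$ be its second Chern class. On a family $\mathcal F$ with smooth base, $\Delta$ pulls back to $4c_2(\mathcal F)-c_1(\mathcal F)^2$.
* The bundle $\mathbf P\to U_d$ with fibres $\mathbb PH^0(E(n))$, for $n\gg0$. It carries a universal sheaf $\mathcal E$ with a tautological section of $\mathcal E(n)$. We have $\det\mathcal E=\nu+I$, where $\nu\in\operatorname{Pic}(\mathbf P)$ has degree two on the fibres.

Pull-back to $\mathbf P$ is injective on Picard groups, so identities can be checked there. Let $\pi$ denote the projection to the base of a family. For $m\gg0$ there is an ample line bundle $h$ on $\overline{\mathfrak M}_d$ that pulls back to a positive multiple of
$$\chi(E(m))\,\nu-2\det R\pi_*\mathcal E(m)\tag{1.2}$$
[HL, Theorem 8.1.11]. Using the projections of $U_d\times X\times X$, we define
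$$\Phi(L,t)=p_{1*}\bigl(p_{12}^*\Delta\cdot p_{13}^*\Delta\cdot p_{23}^*L\bigr)+th\ \in\ A^1(U_d)=\operatorname{Pic}(\mathfrak M_d).\tag{1.3}$$
This is visibly a homomorphism.

For a smooth curve $D$ and a vector bundle $\mathcal V$ on $S\times D$, put $\theta(\mathcal V)=-\det R\pi_*\mathcal End\,\mathcal V$. This commutes with base change. For $D\subset X$, the restriction of $\mathcal E$ to $D$ defines in this way a line bundle $\theta_D$ on $U_d-\partial U_d$.

**Lemma 1.3.** *Let $D_1,D_2\subset X$ be smooth curves whose span in $\operatorname{Pic}_{\mathbb Q}(X)$ contains $H$ and $I-K$. Then, on $U_d-\partial U_d$, the class $h$ is a rational combination of $\theta_{D_1}$ and $\theta_{D_2}$.*

*Proof.* Where $\mathcal E$ is locally free of rank two,
$$\operatorname{ch}\mathcal E=e^{(\nu+I)/2}\bigl(2-\tfrac14\Delta+\text{terms of degree}\ge4\bigr).$$
Grothendieck–Riemann–Roch then gives $\theta_D=\pi_*(\Delta\cdot D)$, and shows that (1.2) equals $\frac14\pi_*(\Delta\cdot(2mH+I-K))$. ∎

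## 2. The kernel of $\Phi$

We test $\Phi$ on two kinds of families.

Let $E\in U_{d-1}$ be locally free at $x$. The kernels of the surjections $E\to\mathbb C_x$ define a map $\mathbb P^1\to U_d$, called a *Hecke line*. It is injective because $E^{\vee\vee}$ is simple. Hecke lines form a connected family, so a line bundle $\lambda$ has the same degree $\deg\lambda$ on all of them. Since $h$ is ample, $\deg h>0$.

Next fix an integer $n$ and put $J=I+2nH$. A *Serre sequence* is an exact sequence
$$0\to\mathcal O_X\to E(n)\to\mathcal I_Z(J)\to0\tag{2.1}$$
with $E$ good and $Z$ finite. If $Z'\supset Z$ is a larger finite subscheme, the preimage of $\mathcal I_{Z'}(J)$ gives another Serre sequence. We denote its sheaf by $E[Z']$. This construction works in flat families.

Choose a Serre sequence with $E\in U_{d-2}$. Let $W\subset X\times X$ be the big open set of pairs of distinct points outside $Z$. The map
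$$g:W\to U_d,\qquad(x,y)\mapsto E[Z+x+y]$$
is symmetric. We obtain a homomorphism
$$\rho=(g^*,\deg):\operatorname{Pic}(U_d)\longrightarrow\Pi.$$

**Proposition 2.1.** *For large $d$ and any such choice, $\rho\Phi:\Pi\to\Pi$ has finite kernel and cokernel. In particular $\Phi$ has finite kernel.*

*Proof.* On a Hecke line, $\Delta$ is pulled back from $X$. Hence $\deg\Phi(L,0)=0$.

On $W\times X$ we have $\Delta=z+4\delta_1+4\delta_2$. Here $\delta_1,\delta_2$ are the graphs of the two projections, and $z=4c_2(E)-I^2\in A^2(X)$ has degree $4d-8-I^2$. Write $\tau(A)=p_1^*A+p_2^*A$ for $A\in\operatorname{Pic}(X)$. Expanding (1.3) for symmetric $L$ gives
$$g^*\Phi(L,0)=32L+\tau\bigl(16\,L|_{\rm diagonal}+8\,p_{1*}(L\cdot p_2^*z)\bigr).$$
For $L=\tau(A)$ the right side is $(64+8\deg z)L=8(4d-I^2)L$. Thus $\rho\Phi$ preserves the filtration
$$\tau(\operatorname{Pic}X)\subset\operatorname{Pic}(X\times X)^\sigma\subset\Pi,$$
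and acts on the graded pieces by the nonzero integers $8(4d-I^2)$, $32$ and $\deg h$.

The first piece is $\operatorname{Pic}(X)$. The second embeds in $\operatorname{Hom}(\operatorname{Alb}X,\operatorname{Pic}^0X)$, so it is finitely generated. The third is $\mathbb Z$. On each of these groups, multiplication by a nonzero integer has finite kernel and cokernel. ∎

## 3. The cokernel of $\Phi$

By Proposition 2.1, it remains to show that $\rho$ has finite kernel for one choice of Serre sequence. We first prove that line bundles are detected on $\partial U_d$.

Call a line bundle *null* on a closed set $B$ if it is torsion on every smooth projective curve mapping to $B$. By taking norms, this can be checked after replacing the curve by a finite cover.

**Lemma 3.1.** *Let $Y$ be an irreducible projective variety of dimension $r$ and let $B\subset Y$ be closed. Let $f:Y-B\to V$ be a morphism to a quasi-projective variety of dimension at most $r-3$. Suppose that some ample class $\eta$ on $Y$ restricts to an element of $f^*\operatorname{Pic}_{\mathbb Q}(V)$. If $\lambda\in\operatorname{Pic}(Y)$ is null on $B$, then it is torsion on any resolution of $Y$. In particular it is null on $Y$.*

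*Proof.* Let $Y'\to Y$ be a resolution, and let $B'$ be the preimage of $B$. As $r-2>\dim V$, the class $\eta^{r-2}$ vanishes in the rational Chow group of $Y'-B'$. So $\eta^{r-2}$ and $\eta^{r-1}$ are represented on $Y'$ by rational cycles supported in $B'$. Consequently
$$\lambda\cdot\eta^{r-1}=\lambda^2\cdot\eta^{r-2}=0.$$
The Hodge index theorem says that a line bundle on an irreducible projective variety with these two vanishings, for $\eta$ ample, is numerically trivial [YZ, Theorem A.1]. Hence a multiple of $\lambda$ lies in $\operatorname{Pic}^0(Y')$.

Write $\eta^{r-1}=\sum b_j\Gamma_j$ with curves $\Gamma_j\subset B'$. The class $\eta$ is represented on $Y'$ by a semipositive form that is positive on a dense open set. So every holomorphic one-form $\omega\ne0$ satisfies
$$\sum_j b_j\int_{\Gamma_j}i\,\omega\wedge\bar\omega=\int_{Y'}i\,\omega\wedge\bar\omega\wedge\eta^{r-1}>0.$$
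Thus $\omega$ is nonzero on some $\Gamma_j$. It follows that the map $\operatorname{Pic}^0(Y')\to\prod_j\operatorname{Pic}^0(\widetilde\Gamma_j)$ to the Jacobians of the normalizations has finite kernel. Since $\lambda$ is torsion on each $\widetilde\Gamma_j$, it is torsion on $Y'$. ∎

**Proposition 3.2.** *For large $d$, a line bundle $\lambda$ on $U_d$ that is null on $\partial U_d$ is torsion.*

*Proof.* We first make some choices that do not depend on $d$. Take very ample classes $D_1,D_2$ whose span contains $H$ and $I-K$. Take smooth curves $C_i\in|bD_i|$ of genus at least two, with $b$ so large that
$$\tfrac12C\cdot(C-K)\ge C\cdot(D_1+D_2)+3\qquad\text{for }C=C_1,C_2.\tag{3.1}$$
Take $a$ such that $aH-2C_i$ and $aH+K-2C_i$ are effective for both $i$.

*Step 1: reduction to sheaves unstable on a curve.* Let $N_i$ be the moduli space of semistable rank two bundles on $C_i$ with determinant $I|_{C_i}$. Let $Y$ be a general linear section of $\overline{\mathfrak M}_d$ of dimension $\dim(N_1\times N_2)+3$. For large $d$, Lemma 1.2 shows that $Y$ consists of $a$-good sheaves. By Bertini it is smooth and irreducible.

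For an irreducible projective variety of dimension at least three that is regular in codimension one, restriction to a general hyperplane section is injective on divisor class groups [RS, Theorem 1]. Hence $\operatorname{Pic}(U_d)\to\operatorname{Pic}(Y)$ is injective.

Let $B\subset Y$ consist of the sheaves that are not locally free, or are unstable on $C_1$ or on $C_2$. Restriction defines a morphism $Y-B\to N_1\times N_2$. On $Y-B$, the class $\theta_{C_i}$ is a rational multiple of the pull-back of the theta bundle of $N_i$ ([DN]; see [OG2, (1.12), (1.15)]). By Lemmas 1.3 and 3.1, it suffices to show that $\lambda$ is null on $B$.

So let $\Gamma\to B$ be a smooth projective curve whose image is not contained in $\partial U_d$. After a finite cover, it carries a family $\mathcal E=(E_t)$. The generic member is locally free, and is unstable on $C$, where $C=C_1$ or $C_2$. We must show that $\lambda$ is torsion on $\Gamma$.

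*Step 2: enlarging $\Gamma$.* Over the generic point of $\Gamma$, take the destabilizing sequence
$$0\to S\to E|_C\to Q\to0,\qquad\deg S>\deg Q.$$
Extend $Q$ to a $\Gamma$-flat quotient $\mathcal Q$ of $\mathcal E|_{\Gamma\times C}$, and set $\mathcal G=\ker(\mathcal E\to\mathcal Q)(C)$. This is a flat family of torsion-free sheaves $G_t$ with $E_t\subset G_t\subset E_t(C)$.

The quotient $\mathcal G/\mathcal E$ is flat over $\Gamma$, and defines a section of the relative Quot scheme of $\mathcal G|_{\Gamma\times C}$. Over the generic point it is given by
$$0\to Q\to G|_C\to S(C)\to0.$$
By [HL, Proposition 2.2.8], the generic fibre of the Quot scheme has a component through this point of dimension at least
$$\chi(\mathcal Hom(Q,S(C)))=\deg S-\deg Q+\tfrac12C\cdot(C-K).$$
Let $R$ be the closure of that component. It is an irreducible projective variety containing the section $\Gamma$, and (3.1) gives
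$$\dim R\ge C\cdot(D_1+D_2)+4.\tag{3.2}$$

Let $\mathcal S$ be the universal quotient on $R\times C$, and put $\mathcal F=\ker(\mathcal G\to\mathcal S)$ on $R\times X$. A member $F$ of this family over $t\in\Gamma$ has determinant $I$ and $c_2=d$, and satisfies
$$E_t(-C)\subset F\subset E_t(C).$$
Since $E_t$ is $a$-good, the choice of $a$ makes $F$ good. We obtain a morphism $u:R\to U_d$ extending the given map on $\Gamma$.

The map $u$ is injective on each fibre of $R\to\Gamma$. Indeed, an isomorphism $F_1\to F_2$ between members over $t$ gives a section of $\mathcal End(E_t^{\vee\vee})(2C)$. Its traceless part vanishes by $a$-goodness, so it is multiplication by a rational function. The determinants of $F_1$ and $F_2$ coincide inside $\det G_t$. Hence the function is constant and $F_1=F_2$.

Therefore $R\to U_d\times\Gamma$ is finite. The sum $\eta$ of $u^*h$ and an ample class from $\Gamma$ is then ample on $R$.

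*Step 3: the second use of Lemma 3.1.* The sheaf $\mathcal G$ is locally free outside finitely many points of $\Gamma\times X$. Represent $D_1,D_2$ by general smooth curves. They meet $C$ transversally, at points $y$ such that $\mathcal G$ is locally free along $\Gamma\times\{y\}$. Let $V$ be the fibre product over $\Gamma$ of the ruled surfaces $\mathbb P(\mathcal G|_{\Gamma\times\{y\}})$. By (3.2),
$$\dim V=1+C\cdot(D_1+D_2)\le\dim R-3.$$

Put $R^0=R-u^{-1}(\partial U_d)$. At a point of $R^0$, both $F$ and $G_t$ are locally free near each $y$. So $G_t/F$ has no torsion at $y$ as a sheaf on $C$. Thus $\mathcal S$ is invertible along $R^0\times\{y\}$, and the quotients $\mathcal S|_{R^0\times\{y\}}$ define a morphism $f:R^0\to V$. Moreover,
$$\mathcal F|_{R^0\times D_i}=\ker\Bigl(\mathcal G|_{R^0\times D_i}\to\bigoplus_{y\in C\cap D_i}\mathcal S|_{R^0\times\{y\}}\Bigr).$$
This is the pull-back of the flat family on $V\times D_i$ defined in the same way by the tautological quotients.

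Shrink $V$ to the open set over which these two families are locally free; it contains $f(R^0)$. Then $u^*\theta_{D_1}$ and $u^*\theta_{D_2}$ are pulled back from $V$. By Lemma 1.3, so is $\eta|_{R^0}$.

By hypothesis $u^*\lambda$ is null on $R-R^0$. Lemma 3.1 makes it null on $R$, hence torsion on $\Gamma$. ∎

Fix $d_0$ so that all the preceding results hold for $d\ge d_0$. Let $T_{d,k}$ parametrize a sheaf $E\in U_d$, distinct points $x_1,\dots,x_k$ at which $E$ is locally free, and a one-dimensional quotient of each fibre $E\otimes\mathbb C_{x_i}$. It is a $(\mathbb P^1)^k$-bundle over a big open subset of $U_d\times X^k$.

Taking kernels gives a morphism $T_{d,k}\to U_{d+k}$, which sends the rulings to Hecke lines. A line bundle of degree zero on Hecke lines therefore pulls back to one that comes from $U_d\times X^k$.

**Lemma 3.3.** *For $d\ge d_0$, the map $\operatorname{Pic}_{\mathbb Q}(U_{d+1})\to\operatorname{Pic}_{\mathbb Q}(T_{d,1})$ is injective.*

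*Proof.* Let $\overline T=\mathbb P(\mathcal E)\to U_d\times X$ parametrize all quotients $E\to\mathbb C_x$. It contains $T_{d,1}$ and maps to $U_{d+1}$. Locally $\mathcal E$ has a resolution $0\to\mathcal O^r\to\mathcal O^{r+2}\to\mathcal E\to0$. So $\overline T$ is locally cut out by $r$ equations in a smooth variety of dimension $e(d)+3+r$.

If $E^{\vee\vee}/E$ has length $j$, then
$$\dim(E\otimes\mathbb C_x)=2+\dim\operatorname{Tor}_2(E^{\vee\vee}/E,\mathbb C_x)\le j+2.$$
With (1.1), this gives $\dim(\overline T-T_{d,1})\le e(d)+1$. Hence $\overline T$ is a normal local complete intersection in which $T_{d,1}$ is big. A line bundle that is torsion on $T_{d,1}$ is therefore torsion on $\overline T$.

By Proposition 3.2, it now suffices to lift every smooth projective curve $\Gamma\to\partial U_{d+1}$ to $\overline T$, after a finite cover. We may assume that $\Gamma$ carries a family $\mathcal F$. The reflexive sheaf $\mathcal F^{\vee\vee}$ has torsion-free fibres over $\Gamma$, and each $\mathcal F_t$ injects into the corresponding fibre. So $\mathcal F^{\vee\vee}/\mathcal F$ is flat over $\Gamma$, with finite nonzero fibres.

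After a further cover, its generic fibre has a subsheaf of length one. Extend this to a subsheaf with $\Gamma$-flat quotient. Its preimage in $\mathcal F^{\vee\vee}$ is a family of good sheaves containing $\mathcal F$ with colength one in each fibre. This is the required lift. ∎

**Lemma 3.4.** *For $d\ge d_0$ and $k\ge1$, the map $\operatorname{Pic}_{\mathbb Q}(U_{d+k})\to\operatorname{Pic}_{\mathbb Q}(T_{d,k})$ is injective.*

*Proof.* We use induction on $k$, for all $d\ge d_0$ at once. Suppose that $\lambda$ is torsion on $T_{d,k+1}$. Then $\deg\lambda=0$, so the pull-back of $\lambda$ to $T_{d+1,k}$ comes from a line bundle $\gamma$ on $U_{d+1}\times X^k$. It suffices to show that $\gamma$ is torsion.

Modification at the first point gives a map $T_{d,k+1}\to T_{d+1,k}$. Its source is a $(\mathbb P^1)^k$-bundle over a big open subset of $T_{d,1}\times X^k$. So $\gamma$ is torsion on $T_{d,1}\times X^k$. It follows that $\gamma$ is torsion on some slice $\{E\}\times X^k$. By Lemma 3.3, it is also torsion on every slice $U_{d+1}\times\{x\}$.

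Let $\Gamma\subset U_{d+1}$ be a smooth projective curve. The morphism $X^k\to\operatorname{Pic}(\Gamma)$ defined by $\gamma$ has only torsion values, so it is constant. By the seesaw theorem, the morphism $U_{d+1}\to\operatorname{Pic}(X^k)$ defined by $\gamma$ is constant on $\Gamma$.

Two general points of $U_{d+1}$ lie on such a curve, namely a linear section of $\overline{\mathfrak M}_{d+1}$. So this last morphism is constant. By the seesaw theorem again, $\gamma$ is a sum of pull-backs from the two factors, and both summands are torsion. ∎

The next theorem completes the proof of the main theorem.

**Theorem 3.5.** *For all large $d$ there is a Serre sequence for which $\rho$ has finite kernel. Consequently $\Phi$ has finite cokernel.*

*Proof.* Choose $n$ so large that $J\cdot H>0$ and, for every $E\in U_{d_0}$, the sheaf $E(n-1)$ is globally generated, $E(n)$ has no higher cohomology, and $c_2(E(n))>0$. Let $d=d_0+k$ with
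$$k\ge h^0(K+J)+2.$$

By (1.1) there is a locally free $E_0\in U_{d_0}$. A general section of $E_0(n)$ gives a Serre sequence whose subscheme $Z_0$ is reduced and nonempty. Adding $k-2$ general points, we obtain a reduced $Z_1$ with $H^0(\mathcal I_{Z_1}(K+J))=0$. Define $\rho$ using $E_0[Z_1]$, and let $\lambda\in\ker\rho$.

*Step 1: passage to the Hilbert scheme.* Let $l=\operatorname{length}(Z_1)+2$. Let $\mathcal H\subset X^{[l]}$ be the open set where $H^0(\mathcal I_Z(K+J))=0$. For $Z\in\mathcal H$, the groups $\operatorname{Ext}^i(\mathcal I_Z(J),\mathcal O_X)$ vanish for $i=0,2$. So the groups $\operatorname{Ext}^1$ form a vector bundle over $\mathcal H$, compatibly with base change.

The extensions whose middle term is good form an open subset $P$ of this bundle, and $P$ maps to $U_d$. Since $X^{[l]}$ is smooth, $\operatorname{Pic}(X^{[l]})\to\operatorname{Pic}(P)$ is onto. Choose $\Lambda\in\operatorname{Pic}(X^{[l]})$ with the same pull-back to $P$ as $\lambda$. Any family of Serre sequences
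$$0\to\mathcal O\to\mathcal F(n)\to\mathcal I_{\mathcal Z}(J)\to0$$
with subschemes in $\mathcal H$ defines a map to $P$. Hence *$\lambda$ and $\Lambda$ agree on the base of every such family.*

*Step 2: $\Lambda$ is torsion.* Fix a point $x\notin Z_1$, and double a point $y\in Z_0$ inside $Z_1+x$ in all possible directions. This gives a line in $\mathcal H$, which is a fibre of the Hilbert–Chow morphism $X^{[l]}\to X^{(l)}$. The corresponding sheaves form the Hecke line of $E_0[Z_1+x]$ at $y$. So $\Lambda$ has degree zero on this line.

The Hilbert–Chow morphism has an irreducible exceptional divisor, of degree $-2$ on the line [Fo]. The finite quotient $X^{(l)}$ is $\mathbb Q$-factorial. Hence a multiple of $\Lambda$ comes from $X^{(l)}$.

Pull that bundle back to $X^l$. By the theorem of the cube and symmetry, it has the form
$$\sum_i p_i^*A+\sum_{i<j}p_{ij}^*A',$$
where $A'$ is trivial on $\{x_0\}\times X$ and $X\times\{x_0\}$ for a base point $x_0$. Since $g^*\lambda=0$, it is trivial on the slice $X\times X\times\{Z_1\}$, for any ordering of $Z_1$. This forces first $A'$ and then $A$ to be trivial. Taking the norm to $X^{(l)}$, we see that $\Lambda$ is torsion.

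*Step 3: $\lambda$ is torsion.* Take the bundle $\mathbf P\to U_{d_0}$ of §1 for our integer $n$. The sections with torsion-free cokernel, that is, those not vanishing on a curve, form a big open subset of $\mathbf P$. To see this, note that $H^0(E(n))$ maps onto the sum of the fibres at any two distinct points where $E$ is locally free. So the set of triples $(s,x,y)$, with $x\ne y$ two such points and $s(x)=s(y)=0$, has dimension $h^0(E(n))$. A section vanishing on a curve occurs in a two-dimensional set of triples.

Let $\Sigma$ be the $\mathbb C^*$-bundle of $\nu$ over this open subset. On $\Sigma$ the cokernel of the tautological section has determinant $J$. So $\Sigma$ carries a family of Serre sequences (2.1). Because $\nu$ has nonzero degree on the fibres of $\mathbf P$, the map
$$\operatorname{Pic}_{\mathbb Q}(U_{d_0}\times X^k)\to\operatorname{Pic}_{\mathbb Q}(\Sigma\times X^k)\tag{3.3}$$
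is injective.

Let $T'\subset\Sigma\times X^k$ be the open set where the $x_i$ are distinct, lie outside $Z$, and do not all lie on one curve in $|K+J|$. It is big, since the tuples violating the last condition have dimension at most $k+h^0(K+J)-1\le2k-2$.

The sheaves $E[Z+x_1+\dots+x_k]$ form a family over $T'$ as in Step 1. By Step 2, $\lambda$ is torsion on $T'$.

The map $T'\to U_d$ factors through $T_{d_0,k}$, by means of the quotients $E(n)\to\mathcal I_Z(J)\to\mathbb C_{x_i}$. As $\deg\lambda=0$, the pull-back of $\lambda$ to $T_{d_0,k}$ comes from a line bundle on $U_{d_0}\times X^k$. That bundle is torsion on $T'$, hence torsion by (3.3). Lemma 3.4 now shows that $\lambda$ is torsion.

*Step 4: finiteness.* Let $\overline U$ be a smooth projective compactification of $U_d$. The map $\operatorname{Pic}(\overline U)\to\operatorname{Pic}(U_d)$ is onto, with finitely generated kernel. The preimage $\mathcal K$ of the torsion group $\ker\rho$ is therefore countable.

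Its intersection with $\operatorname{Pic}^0(\overline U)$ is the kernel of the morphism of abelian varieties $\operatorname{Pic}^0(\overline U)\to\operatorname{Pic}^0(X\times X)$ induced by $g$. Being countable, this kernel is finite. By the Néron–Severi theorem, $\mathcal K$ is finitely generated. So $\ker\rho$ is finite.

Finally, the exact sequence $\ker\rho\to\operatorname{coker}\Phi\to\operatorname{coker}\rho\Phi$ and Proposition 2.1 show that $\operatorname{coker}\Phi$ is finite. ∎

We end with the variants stated in [Li1, Theorem 3.8 and Corollary 3.9]. Call a polarization *generic* if the two stable factors of every strictly semistable sheaf with invariants $(I,d)$ have numerically equivalent determinants. Li's $(I,d)$-generic polarizations have this property.

**Corollary 3.6.** *Let $\mathcal C$ be a compact subset of the ample cone. There is an $N$ such that, for $d\ge N$ and every rational $H'\in\mathcal C$, there is a homomorphism $\Pi\to\operatorname{Pic}(\mathfrak M_{H'}(I,d))$ with finite kernel and cokernel. If $H'$ is generic, the same holds for $\overline{\mathfrak M}_{H'}(I,d)$.*

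*Proof.* We may assume that $\mathcal C$ is convex and contains $H$. Suppose $E$ is $\mu$-semistable for one member of $\mathcal C$ and not $\mu$-stable for another. Then $E^{\vee\vee}$ has a saturated invertible subsheaf $A$ with $2A-I$ orthogonal to some member of $\mathcal C$. By the count in Lemma 1.2, such sheaves depend on at most $3d+O(1)$ parameters.

Let $U'\subset U_d$ be the open set of sheaves that are $\mu$-stable for $H'$. It is big in $U_d$. The $H'$-semistable sheaves outside $U'$ depend on at most $\frac{23}6d+O(\sqrt d)$ parameters, uniformly in $H'$. As in Lemma 1.2, we get
$$\operatorname{Pic}(\mathfrak M_{H'}(I,d))=\operatorname{Pic}(U')=\operatorname{Pic}(U_d),$$
which proves the first assertion.

Write $\overline{\mathfrak M}_{H'}(I,d)=\mathrm{Quot}^{ss}/\!/PGL$. Each isomorphism class of sheaves contributes one orbit. So the same estimate and the same deformation argument show that $\mathrm{Quot}^{ss}$ is a normal local complete intersection. Thus $\overline{\mathfrak M}_{H'}(I,d)$ is normal, and its Picard group embeds in $\operatorname{Pic}(U')$.

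Replace $h$ in (1.3) by an ample line bundle on $\overline{\mathfrak M}_{H'}(I,d)$. This is harmless, since Proposition 2.1 used only $\deg h>0$, and some Hecke lines lie in $U'$. It remains to extend each $\Phi(L,0)$.

Put $\mathcal B=4[\mathcal O]-[R\mathcal Hom(\mathcal E,\mathcal E)]$. Over $U'$ this class lies in the second step of the codimension filtration of $K$-theory, with leading term $\Delta$. Leading terms are compatible with products and push-forward [Fu, §§15.1, 15.3]. Hence
$$\Phi(L,0)=\det Rp_{1*}\bigl(p_{12}^*\mathcal B\otimes p_{13}^*\mathcal B\otimes p_{23}^*([L]-[\mathcal O])\bigr).$$
The right side is defined and linearized on $\mathrm{Quot}^{ss}$. By Kempf's lemma [DN, Théorème 2.3], it descends if the stabilizers of closed orbits act trivially on its fibres.

A nontrivial stabilizer belongs to a sheaf $F_1\oplus F_2$. It is either $PGL_2$, which has no nontrivial characters, or $\mathbb C^*$. In the second case it acts with opposite weights on $R\mathcal Hom(F_1,F_2)$ and $R\mathcal Hom(F_2,F_1)$. For generic $H'$, these two complexes have numerically equal Chern characters. So the parts of weights $w$ and $-w$ in the displayed complex have equal Euler characteristics, and its determinant has weight zero. ∎

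**Remark.** The argument concerns line bundles only, and does not recover the second Betti number computed in [Li2]. It gives $N=d_0+h^0(K+I+2nH)+2$, but we have not estimated $d_0$ or $n$.
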